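\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\ord}{ord}

\title[Spherical designs of a single harmonic index]{Spherical designs of a single harmonic index and the $D_4$ root system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B30, 33C55, 15A69}
\keywords{Designs of harmonic index $t$, the $D_4$ root system, binary polyhedral groups, binary forms, harmonic strength}

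\begin{document}

\begin{abstract}
Hirao, Nozaki and Tasaka characterized the $D_4$ root system as the only antipodal spherical $\{10,4,2\}$-design with 24 points on $\Sph^3$.
We show that the index $10$ alone forces an antipodal set to have at least 24 points, and that it admits just one other set of this size, a pair of orthogonal regular dodecagons.
This is a case of a general theorem.
For every $d\ge4$ and every even $t$, a spherical $\{t\}$-design on $\Sph^{d-1}$ has at least $d+(\lfloor d/2\rfloor-1)(t-2)$ points, and we determine all designs attaining this bound.
They are the orthonormal bases and the half sets of the non-cyclic finite groups of unit quaternions of order divisible by $8$.
In particular, the least size of a $\{t\}$-design on $\Sph^3$ is $t+2$ for all $t\equiv2\bmod 4$.
The result holds with arbitrary positive weights.
For odd $t$ and $d\ge4$, we also show that the smallest non-antipodal $\{t\}$-designs are the regular $(t+2)$-gons.
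\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\Sph^{d-1}$ be the unit sphere of $\R^d$, and let $\Harm_\ell(\R^d)$ be the space of real harmonic polynomials on $\R^d$ that are homogeneous of degree $\ell$.
Given a set $T$ of positive integers, one calls a non-empty finite set $X\subset\Sph^{d-1}$ a {\itshape spherical design of harmonic index $T$}, or a {\itshape spherical $T$-design}, when
\[
\sum_{x\in X}P(x)=0\qquad\text{for all $\ell\in T$ and all $P\in\Harm_\ell(\R^d)$}.
\]
The largest such $T$ is the {\itshape harmonic strength} of $X$.
The choice $T=\{1,\ldots,t\}$ gives the spherical $t$-designs of Delsarte-Goethals-Seidel \cite{DGS77}, and the general notion is due to Delsarte-Seidel \cite{DS89}.
If $X$ is {\itshape antipodal}, that is, $X=-X$, then the conditions of odd degree are automatic.
Those of even degree can then be tested on any {\itshape half set} of $X$, by which we mean a subset containing exactly one point of each pair $\pm x$.

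The basic problem is to find the least size of a $T$-design and the designs of that size.
For $T=\{t\}$ with $t$ even, it was posed by Bannai-Okuda-Tagami \cite{BOT15}, who obtained a lower bound by linear programming.
Their bound is rarely attained \cite{BOT15,OY16,ZBBKY17}, and for fixed $d$ it converges to a constant as $t\to\infty$.
For $(d,t)=(4,10)$ it gives $|X|\ge6$.
Misawa-Nishimura \cite{MN26} recently found bounds that grow with $t$, but these involve the least angle between the lines spanned by $X$, and they degenerate as this angle tends to zero.

Sharp results are available on $\Sph^3$ when several indices are imposed together.
Let $\mathbf{D}_4$ be the root system formed by the 24 permutations of $(\pm1,\pm1,0,0)$.
Hirao-Nozaki-Tasaka \cite{HNT23} proved that an antipodal $\{10,4,2\}$-design on $\Sph^3$ has at least 24 points, and their main theorem states that $\frac1{\sqrt2}\mathbf{D}_4$ is the only one with 24 points, up to congruence.
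This set is congruent to the binary tetrahedral group $2T$ of unit quaternions.
In \cite{HNT25}, they proved minimality and uniqueness also for the binary octahedral group $2O$ and the binary icosahedral group $2I$, with respect to their harmonic strengths.
The even parts of these strengths are
\[
\{22,14,10,6,4,2\}\quad\text{and}\quad\{58,46,38,34,28,26,22,18,16,14,10,8,6,4,2\}.
\]
The uniqueness of $2I$ as an $11$-design with 120 points goes back to Boyvalenkov-Danev \cite{BD01}.
Very recently, Cheng-Yu \cite{CY26} settled what happens to the theorem on $\mathbf{D}_4$ when the index $10$ is dropped: a $5$-design on $\Sph^3$ has at least 24 points, and those with 24 points form the three-parameter family of Cohn-Conway-Elkies-Kumar \cite{CCEK07}.

Here we keep the index $10$ and drop the other two.
The lower bound survives, and only one new configuration appears (Corollary \ref{cor:exceptional}).

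\begin{thm}\label{thm:D4}
An antipodal spherical $\{10\}$-design on $\Sph^3$ has at least $24$ points.
Up to congruence, there are exactly two with $24$ points: $\frac1{\sqrt2}\mathbf{D}_4$, and the union of two regular dodecagons lying in orthogonal planes.
Only the first is a $\{10,4\}$-design.
\end{thm}

Theorem \ref{thm:D4} comes from the case $(d,t)=(4,10)$ of our main result, which covers all even indices and all dimensions $d\ge4$ (Theorems \ref{thm:positive} and \ref{thm:higher}).
Write $Q_{4n}$ for the binary dihedral group of order $4n$.
As a subset of $\Sph^3$, it consists of two regular $2n$-gons in orthogonal planes.

\begin{thm}\label{thm:main}
Let $d\ge4$ and let $t\ge2$ be even.
Every spherical $\{t\}$-design $X\subset\Sph^{d-1}$ satisfies
\begin{equation}\label{eq:main}
|X|\ge d+\left(\left\lfloor \frac d2\right\rfloor-1\right)(t-2).
\end{equation}
The $\{t\}$-designs attaining equality are, up to congruence, exactly the following.
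\begin{itemize}
\item[(i)] $t=2$, and $X$ is an orthonormal basis of $\R^d$.
\item[(ii)] $d=4$, $t\equiv2\bmod4$, and $X$ is a half set of $Q_{2t+4}$.
\item[(iii)] $d=4$, $t=10$, $22$ or $58$, and $X$ is a half set of $2T$, $2O$ or $2I$, respectively.
\end{itemize}
\end{thm}

No antipodality is assumed, and the proof allows arbitrary positive weights.
On $\Sph^3$ the bound reads $|X|\ge t+2$, so Theorem \ref{thm:main} solves the problem of \cite{BOT15} on this sphere for every $t\equiv2\bmod4$.
It also strengthens the results of \cite{HNT25} quoted above: the minimality of $2O$ and $2I$ follows from the single indices $22$ and $58$, and their uniqueness from $\{22,4\}$ and $\{58,4\}$.
To our knowledge, \eqref{eq:main} is the first lower bound for $\{t\}$-designs that depends only on $d$ and $t$ and tends to infinity with $t$.
For fixed $t\ge4$ and large $d$, the bound of \cite{BOT15} remains better.
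We do not determine the least size for the pairs $(d,t)$ outside (i)--(iii).

The proof does not use linear programming.
Viewing $\Sph^3$ as ${\rm SU}(2)$, we attach to a design with $t+2$ points a binary form of degree $2t+2$.
After a translation, every point of the design leaves this form invariant, and this is how the finite groups arise.

The same method applies to odd indices.
Misawa-Munemasa-Sawa \cite{MMS24} showed that, for odd $t$, a non-antipodal $\{t,t-2,\ldots,3,1\}$-design has at least $t+2$ points.
For $d\ge4$ the top index is again enough (Theorem \ref{thm:odd}).

\begin{thm}\label{thm:odd-intro}
Let $d\ge4$ and let $t$ be odd.
A non-antipodal spherical $\{t\}$-design on $\Sph^{d-1}$ has at least $t+2$ points.
Those with $t+2$ points are exactly the regular $(t+2)$-gons on great circles.
\end{thm}

The paper is arranged as follows.
Section 2 introduces a weighted form of the design condition.
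Section 3 proves the bound $t+2$ on $\Sph^3$ and gives a criterion for equality.
In Section 4 we check this criterion for the finite groups of unit quaternions, and in Section 5 we classify all cases of equality and deduce Theorem \ref{thm:D4}.
Section 6 treats $d\ge5$ and completes the proof of Theorem \ref{thm:main}.
Section 7 contains the proof of Theorem \ref{thm:odd-intro} and consequences for the harmonic strength, including that of the shells of the $D_4$ lattice.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spherical designs and relations}

Throughout, $t$ is a positive integer.
Two subsets of $\R^d$ are {\itshape congruent} if an orthogonal transformation carries one onto the other.
The inner product $\langle\ ,\ \rangle$ is extended bilinearly to $\C^d$.
If $z\in\C^d$ satisfies $\langle z,z\rangle=0$, then $x\mapsto\langle x,z\rangle^t$ belongs to $\Harm_t(\R^d)\otimes\C$.

\begin{defn}
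Let $X\subset\Sph^{d-1}$ be a non-empty finite set with $X\cap(-X)=\varnothing$, and let $w:X\to\R\setminus\{0\}$.
We call $(X,w)$ a $t$-relation, and say that $X$ supports it, if
\begin{equation}\label{eq:relation}
\sum_{x\in X}w(x)P(x)=0\qquad\text{for all }P\in\Harm_t(\R^d).
\end{equation}
The relation is positive if $w(x)>0$ for all $x\in X$.
\end{defn}

When $t$ is even, a spherical $\{t\}$-design, with equal or with arbitrary positive weights, gives a positive $t$-relation: keep one point of the design on each line that it spans, and give this point the total weight of the line.
Relations can also be projected to subspaces.

\begin{lem}\label{lem:projection}
Let $(X,w)$ be a $t$-relation on $\Sph^{d-1}$, and let $\pi$ be the orthogonal projection onto a subspace $V$ with $\pi(X)\ne\{0\}$.
Form $X'$ by choosing one unit vector on each line spanned by a non-zero element of $\pi(X)$.
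\begin{itemize}
\item[(1)] If $t$ is even and $(X,w)$ is positive, then $X'$ supports a positive $t$-relation in $V$.
\item[(2)] If $|X'|=|X|$, then $X'$ supports a $t$-relation in $V$.
\end{itemize}
\end{lem}
\begin{proof}
If $P$ is harmonic on $V$, then $P\circ\pi$ is harmonic on $\R^d$.
Hence $X'$ satisfies \eqref{eq:relation} in $V$ with the weight
\[
w'(y)=\sum_{x\in X,\ \pi(x)\in\R y}w(x)\langle\pi(x),y\rangle^t .
\]
This weight is positive in case (1).
In case (2), the sum consists of one non-zero term.
\end{proof}

\begin{lem}\label{lem:span}
Let $d\ge3$, let $t$ be even, and let $(X,w)$ be a positive $t$-relation on $\Sph^{d-1}$.
\begin{itemize}
\item[(1)] The set $X$ spans $\R^d$.
\item[(2)] If $t=2$ and $|X|=d$, then $X$ is an orthonormal basis and $w$ is constant.
\item[(3)] If $t\ge4$, then there are a plane $\Pi$ spanned by two points of $X$ and a point $x_0\in X$ with $x_0\notin\Pi\cup\Pi^\perp$.
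\end{itemize}
\end{lem}
\begin{proof}
(1) Suppose that a unit vector $f$ is orthogonal to $X$, and take $e\in X$.
Testing \eqref{eq:relation} on $\langle x,e+if\rangle^t$ gives $\sum_xw(x)\langle x,e\rangle^t=0$, although this sum is positive.

(2) For $t=2$, condition \eqref{eq:relation} says that $\sum_xw(x)\,xx^{\mathsf T}=cI$ for some $c>0$.
So the square matrix with columns $\sqrt{w(x)/c}\;x$ is orthogonal.

(3) Assume first that $X$ is an orthonormal basis $e_1,\ldots,e_d$.
The polynomials $\langle x,e_j+ie_k\rangle^t$ give $w(e_j)+i^tw(e_k)=0$ for $j\ne k$, so $i^t=-1$ and $w$ is constant.
Then $\langle x,e_1+e_2+i\sqrt2e_3\rangle^t$ gives $2-2^{t/2}=0$, contrary to $t\ge4$.
Thus $X$ contains distinct points $x_0,x_1$ that are not orthogonal.
By (1) it contains a point $x_2$ outside their span, and we let $\Pi$ be the span of $x_1$ and $x_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
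\section{Bounds from binary forms}

In Sections 3--5 we take $d=4$.
We identify $x=(x_1,x_2,x_3,x_4)$ with the quaternion $a+bj$ and with the matrix
\[
\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad a=x_1+ix_2,\quad b=x_3+ix_4 .
\]
Then $\Sph^3={\rm SU}(2)$.
Left and right translations and the inversion $x\mapsto x^{-1}$ are restrictions of orthogonal transformations of $\R^4$, so they send $t$-relations to $t$-relations.
For $u,v\in\C^2$ put $[u,v]:=u_1v_2-u_2v_1$.
We have $[xu,xv]=[u,v]$ for $x\in{\rm SU}(2)$.
The group ${\rm SU}(2)/\{\pm1\}\cong{\rm SO}(3)$ acts faithfully on the set $\PP^1$ of complex lines in $\C^2$.

The next two lemmas are classical; the second goes back to Sylvester's work on binary forms.

\begin{lem}\label{lem:harm}
The polynomials $x\mapsto[xu,v]^t$ with $u,v\in\C^2$ span $\Harm_t(\R^4)\otimes\C$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{eq:linear}
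[xu,v]=a\,u_1v_2-\bar a\,u_2v_1+b\,u_2v_2+\bar b\,u_1v_1,
\end{equation}
and every power of this form is killed by the Laplacian $4(\partial_a\partial_{\bar a}+\partial_b\partial_{\bar b})$.
On ${\rm SU}(2)$, the $t$th powers span the space of matrix coefficients of the irreducible representation ${\rm Sym}^t(\C^2)$.
This space has dimension $(t+1)^2=\dim\Harm_t(\R^4)$.
\end{proof}

\begin{lem}\label{lem:sylvester}
Let $p_1,\ldots,p_n\in\C^2$ be non-zero and pairwise non-proportional, and let $c_1,\ldots,c_n\in\C$.
Consider the identity $\sum_ic_i[p_i,v]^t=0$ in the variable $v$.
\begin{itemize}
\item[(1)] If $n\le t+1$, it holds only when all $c_i$ are zero.
\item[(2)] If $n=t+2$, it holds if and only if $c_i\prod_{j\ne i}[p_i,p_j]$ is independent of $i$.
\end{itemize}
\end{lem}
\begin{proof}
The powers $[\,\cdot\,,v]^t$ span the binary forms of degree $t$.
So the identity means that $\sum_ic_if(p_i)=0$ for every such form $f$.
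If $n\le t+1$, we can choose $f$ vanishing at all but any prescribed one of the $p_i$, which proves (1).
If $n=t+2$, put $f_k(p)=\prod_{j\ne1,k}[p,p_j]$ for $2\le k\le n$.
Evaluation at $p_2,\ldots,p_n$ shows that these $t+1$ forms are a basis, and (2) follows from
\[
[p_1,p_k]\sum_ic_if_k(p_i)=c_1\prod_{j\ne1}[p_1,p_j]-c_k\prod_{j\ne k}[p_k,p_j].\qedhere
\]
\end{proof}

Let $X\subset{\rm SU}(2)$ be finite with $X\cap(-X)=\varnothing$.
To each $x\in X$ we attach the binary form
\[
R_x(u):=\prod_{y\in X\setminus\{x\}}[xu,yu]
\]
of degree $2|X|-2$.
Since $x^{-1}y\ne\pm1$, the quadratic form $[xu,yu]=[u,x^{-1}yu]$ has exactly two zeros on $\PP^1$, namely the two eigenlines of $x^{-1}y$, and both are simple.
Therefore $R_x\ne0$, and its order of vanishing at $p\in\PP^1$ is given by
\begin{equation}\label{eq:order}
1+\ord_pR_x=\big|\{y\in X\mid yp=xp\}\big|.
\end{equation}

\begin{thm}\label{thm:bound}
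Every $t$-relation on $\Sph^3$ has at least $t+2$ points.
If $X\cap(-X)=\varnothing$ and $|X|=t+2$, then a function $w:X\to\C$ satisfies \eqref{eq:relation} if and only if the form $w(x)R_x$ is independent of $x\in X$.
In particular, such a set $X$ supports a $t$-relation if and only if the forms $R_x$ are proportional to each other, and the weight is then unique up to a scalar.
\end{thm}
\begin{proof}
By Lemma \ref{lem:harm}, condition \eqref{eq:relation} is equivalent to
\begin{equation}\label{eq:uv}
\sum_{x\in X}w(x)[xu,v]^t=0\qquad\text{for all }u,v\in\C^2.
\end{equation}
For $u$ outside finitely many lines, the vectors $xu$ $(x\in X)$ are non-zero and pairwise non-proportional.
Such $u$ are dense, so Lemma \ref{lem:sylvester} gives the first two assertions.
If the $R_x$ are proportional, the complex solutions $w$ form a one-dimensional space, spanned by a function without zeros.
Since \eqref{eq:relation} is a real linear system, this function can be taken real.
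\end{proof}

\begin{rem}\label{rem:circle}
Suppose that $X$ lies on the great circle $b=0$, and regard its points as complex numbers $a$.
By \eqref{eq:linear} and \eqref{eq:uv}, condition \eqref{eq:relation} becomes
\begin{equation}\label{eq:circle}
\sum_{a\in X}w(a)\,a^{t-2k}=0\qquad(0\le k\le t).
\end{equation}
These are $t+1$ linear equations.
Hence any $t+2$ points of a great circle, no two of them antipodal, admit a non-zero solution, and by Theorem \ref{thm:bound} they support a $t$-relation.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite quaternion groups and spherical $\{t\}$-designs}

We recall Klein's classification (see e.g., \cite[Chapter 3]{CS03}).
The non-cyclic finite subgroups $G$ of ${\rm SU}(2)$ are the preimages of the non-cyclic finite subgroups $\Gamma$ of ${\rm SO}(3)$, and they are listed below up to conjugacy.
For $p\in\PP^1$, the stabilizer $\Gamma_p$ is cyclic, and we denote its order by $e_p$.
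The points with $e_p>1$ form three orbits.
Let $\Gamma(r)$ be the subgroup generated by all $\Gamma_p$ with $e_p=r$.
\[
\begin{array}{|c|c|c|c|c|}\hline
G&\Gamma&|\Gamma|&e_p&\Gamma(2)\\ \hline\hline
Q_{4n}\ (n\ge2)&\text{dihedral}&2n&2,2,n&\Gamma\\ \hline
2T&A_4&12&2,3,3&V_4\\ \hline
2O&S_4&24&2,3,4&\Gamma\\ \hline
2I&A_5&60&2,3,5&\Gamma\\ \hline
\end{array}
\]
Here $V_4$ is the Klein four-group.
For the last column, note that a dihedral group is generated by the $n$ half-turns outside its cyclic subgroup of order $n$, that $S_4$ is generated by its transpositions, and that $A_5$ is simple.
Likewise,
\begin{equation}\label{eq:odd-generation}
\Gamma(3)=A_4\ \text{ for }\Gamma=A_4,S_4,\qquad\Gamma(3)=\Gamma(5)=A_5\ \text{ for }\Gamma=A_5 .
\end{equation}
We shall also meet the vertex set of the four-dimensional cube,
\[
C_{16}:=\big\{\big(\pm\tfrac12,\pm\tfrac12,\pm\tfrac12,\pm\tfrac12\big)\big\}=2T\setminus Q_8,
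\]
which is the preimage of $A_4\setminus V_4$.

The signs of the weights are read off from the following lemma.

\begin{lem}\label{lem:sign}
Let $(X,w)$ be a $t$-relation on $\Sph^3$ with $|X|=t+2$, and let $p\in\PP^1$.
Suppose that a fibre of the map $X\to\PP^1$, $z\mapsto zp$, consists of exactly two points $x,y$.
If $\zeta$ is the eigenvalue of $x^{-1}y$ on $p$, then $w(x)+\zeta^tw(y)=0$.
\end{lem}
\begin{proof}
Take a non-zero $u\in p$ in \eqref{eq:uv}, and collect the terms by fibres.
There are at most $t+1$ fibres, so each contributes zero by Lemma \ref{lem:sylvester} (1).
As $yu=\zeta xu$, the fibre $\{x,y\}$ contributes $(w(x)+\zeta^tw(y))[xu,v]^t$.
\end{proof}

\begin{prop}\label{prop:examples}
{\rm(1)} Let $G\subset{\rm SU}(2)$ be a non-cyclic group of order $2N$.
Every half set of $G$ supports an $(N-2)$-relation.
Its weight is constant if $4\mid N$, and takes both signs otherwise.

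{\rm(2)} Every half set of $C_{16}$ supports a $6$-relation, and its weight takes both signs.
\end{prop}
\begin{proof}
(1) A half set $X$ maps bijectively onto $\Gamma$, and the fibres of $z\mapsto zp$ correspond to the left cosets of $\Gamma_p$.
By \eqref{eq:order}, $\ord_pR_x=e_p-1$ for all $x$ and $p$.
So the $R_x$ are proportional, and Theorem \ref{thm:bound} provides a $t$-relation $(X,w)$ with $t=N-2$.
As $t$ is even, \eqref{eq:relation} is unaffected by changing the signs of points, and we may regard $w$ as a function on $\Gamma$.

Let $\Gamma_p=\{1,s\}$ have order two.
The lifts of $s$ have eigenvalues $\pm i$, so Lemma \ref{lem:sign} gives
\[
w(\gamma s)=(-1)^{N/2}w(\gamma)\qquad(\gamma\in\Gamma).
\]
Thus $w$ takes both signs if $4\nmid N$, and $w$ is constant on the left cosets of $\Gamma(2)$ if $4\mid N$.
Only $\Gamma=A_4$ remains.
Left translation by an element of $\Gamma$ turns $w$ into another solution of \eqref{eq:relation}.
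By uniqueness, $w/w(1)$ is therefore a homomorphism $\Gamma\to\R^\times$.
It is trivial, because $A_4$ has no subgroup of index two.

(2) Now $X$ maps bijectively onto $A_4\setminus V_4$.
A coset of a subgroup of order two in $A_4$ lies inside one coset of $V_4$.
A coset of a subgroup of order three meets each coset of $V_4$ once.
Hence all non-empty fibres of $z\mapsto zp$ have two points if $e_p>1$, and one point if $e_p=1$.
The $R_x$ are again proportional, and we obtain a $6$-relation.
For $e_p=3$ we have $\zeta^6=1$ in Lemma \ref{lem:sign}, so $w(y)=-w(x)$.
\end{proof}

\begin{rem}
The indices $10$, $22$ and $58$ of $2T$, $2O$ and $2I$ are known; see \cite{BDK01,HNT23,HNT25}.
Proposition \ref{prop:examples} obtains all three as $|G|/2-2$, with no use of Molien series.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of the smallest spherical $\{t\}$-designs on $\Sph^3$}

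We now show that there are no further relations with $t+2$ points, whatever the parity of $t$ and the signs of the weights.

\begin{thm}\label{thm:classification}
Let $X\subset\Sph^3$ satisfy $X\cap(-X)=\varnothing$ and $|X|=t+2$.
Then $X$ supports a $t$-relation if and only if one of the following holds.
\begin{itemize}
\item[(a)] $X$ lies on a great circle.
\item[(b)] $X\cup(-X)$ is congruent to a non-cyclic finite subgroup of ${\rm SU}(2)$.
\item[(c)] $X\cup(-X)$ is congruent to $C_{16}$.
\end{itemize}
\end{thm}
\begin{proof}
Sufficiency is contained in Remark \ref{rem:circle} and Proposition \ref{prop:examples}.
For necessity, let $(X,w)$ be a $t$-relation with $N:=t+2$ points that does not lie on a great circle.
After a left translation we may assume $1\in X$.

{\itshape Step 1: an invariant form.}
By Theorem \ref{thm:bound}, the non-zero form $F:=w(x)R_x$ of degree $2N-2$ does not depend on $x\in X$.
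The set $X^{-1}$, with the weight $x^{-1}\mapsto w(x)$, is also a $t$-relation.
So the form
\[
F^*(u):=w(x)\prod_{y\in X\setminus\{x\}}[x^{-1}u,y^{-1}u]
\]
does not depend on $x$ either.
For every $x\in X$ we get
\[
F^*(xu)=w(x)\prod_{y\ne x}[u,y^{-1}xu]=w(x)\prod_{y\ne x}[yu,xu]=(-1)^{N-1}F(u).
\]
The choice $x=1$ gives $F^*=(-1)^{N-1}F$, and therefore
\[
F(xu)=F(u)\qquad(x\in X).
\]
Since $F$ has even degree, it is invariant under the group $G$ generated by $X$ and $-1$.

{\itshape Step 2: the group is finite.}
Put $\Gamma=G/\{\pm1\}$, and let $\overline X$ be the image of $X$ in $\Gamma$, so that $|\overline X|=N$.
The zeros of $F=w(1)R_1$ on $\PP^1$ are the eigenlines of the elements of $X\setminus\{1\}$.
These elements do not all have the same pair of eigenlines.
Otherwise $X$ would lie in a conjugate of the diagonal subgroup, which is a great circle.
It follows that $\Gamma$ is not cyclic and that $F$ has at least three distinct zeros.
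The group $\Gamma$ permutes the zeros of $F$, and a M\"obius transformation fixing three points is the identity.
Hence $\Gamma$ is finite, and it occurs in the table of Section 4.

{\itshape Step 3: multiplicities of the zeros.}
For $p\in\PP^1$, put $n_p:=1+\ord_pF$.
By \eqref{eq:order}, we have $|\overline X\cap\gamma\Gamma_p|=n_p$ for every $\gamma\in\overline X$.
These intersections partition $\overline X$, so
\begin{equation}\label{eq:divides}
1\le n_p\le e_p\qquad\text{and}\qquad n_p\mid N.
\end{equation}
We claim that
\begin{equation}\label{eq:congruence}
n_p\equiv N\pmod{e_p}.
\end{equation}
We may assume $e_p>1$.
Lift a generator of $\Gamma_p$ to $g\in G$, and choose a basis $u,u'$ of $\C^2$ with $u\in p$, $gu=\zeta u$ and $gu'=\zeta^{-1}u'$.
Then $\zeta^2$ is a primitive $e_p$th root of unity.
By the definition of $n_p$, the monomial $\alpha^{2N-1-n_p}\beta^{n_p-1}$ occurs in $F(\alpha u+\beta u')$ with a non-zero coefficient.
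The element $g$ multiplies this monomial by $\zeta^{2(N-n_p)}$.
As $F$ is invariant, \eqref{eq:congruence} follows.

If $e_p$ divides $N$, then \eqref{eq:divides} and \eqref{eq:congruence} force $n_p=e_p$, which means $\overline X\,\Gamma_p=\overline X$.
Consequently,
\begin{equation}\label{eq:cosets}
\overline X\text{ is a union of left cosets of }\Gamma(r)\text{ whenever }r\mid N.
\end{equation}

{\itshape Step 4: $N$ is even.}
Suppose that $N$ is odd, and let $p$ be any zero of $F$.
Then $n_p>1$, and $n_p$ is odd by \eqref{eq:divides}, so $e_p\ge n_p\ge3$.
A dihedral group has at most two points with $e_p\ge3$, whereas $F$ has at least three zeros.
Thus $\Gamma$ is $A_4$, $S_4$ or $A_5$.
The divisor $r=n_p$ of $N$ is then $3$ or $5$, and $r=5$ occurs only for $A_5$.
By \eqref{eq:odd-generation}, the group $\Gamma(r)$ has even order.
By \eqref{eq:cosets} this order divides $N$, a contradiction.

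{\itshape Step 5: conclusion.}
Apply \eqref{eq:cosets} with $r=2$.
If $\Gamma\ne A_4$, then $\Gamma(2)=\Gamma$, so $\overline X=\Gamma$ and (b) holds.
If $\Gamma=A_4$, then $\overline X$ is a union of cosets of $V_4$, and there are at least two of them because $\overline X$ generates $\Gamma$.
Three cosets give (b).
A union of two cosets is a left translate of $A_4\setminus V_4$, which gives (c).
\end{proof}

\begin{thm}\label{thm:positive}
Let $t$ be even.
A positive $t$-relation on $\Sph^3$ has at least $t+2$ points, and at least $t+3$ points if $4\mid t$.
For $t\equiv2\bmod4$, the positive $t$-relations with $t+2$ points are, up to congruence, exactly the half sets of
\[
Q_{2t+4},\qquad 2T\ \ (t=10),\qquad 2O\ \ (t=22),\qquad 2I\ \ (t=58),
\]
each with a constant weight.
\end{thm}
\begin{proof}
The bound $t+2$ is Theorem \ref{thm:bound}.
For a positive relation attaining it, case (a) of Theorem \ref{thm:classification} is excluded by Lemma \ref{lem:span} (1).
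The weight is unique up to a scalar, so Proposition \ref{prop:examples} excludes case (c), and also case (b) when $4\mid t$.
For $t\equiv2\bmod4$, the same proposition shows that every set in case (b) occurs, with a constant weight.
The listed groups are the non-cyclic subgroups of order $2t+4$.
\end{proof}

Since $\frac1{\sqrt2}\mathbf{D}_4=\frac{1+i}{\sqrt2}\cdot2T$, the first case of the next statement is Theorem \ref{thm:D4}.

\begin{cor}\label{cor:exceptional}
Let $(G,t)$ be $(2T,10)$, $(2O,22)$ or $(2I,58)$.
An antipodal spherical $\{t\}$-design on $\Sph^3$ has at least $|G|$ points, and those with $|G|$ points are the sets congruent to $G$ or to $Q_{2t+4}$.
Up to congruence, $G$ is the only antipodal spherical $\{t,4\}$-design on $\Sph^3$ with $|G|$ points.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{thm:positive}, applied to a half set.
The group $2T$ is a $\{4\}$-design \cite[Section 4]{HNT23}, and so are $2O$ and $2I$, being disjoint unions of cosets of $2T$.
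On the other hand, $Q_{2t+4}$ lies in the union of the planes $a=0$ and $b=0$.
There the harmonic polynomial ${\rm Re}\,(x_1+ix_3)^4$ equals $x_1^4+x_3^4$, so its sum over $Q_{2t+4}$ is positive.
\end{proof}

\begin{rem}
We can now say exactly which of the indices in \cite[Theorem 1.1]{HNT23} are needed.
For $T\subset\{10,4,2\}$, the antipodal $T$-design on $\Sph^3$ with 24 points is unique up to congruence if and only if $T\supset\{10,4\}$.
Indeed, $Q_{24}$ is a union of cosets of the $\{2\}$-design $Q_8$, so it is a $\{10,2\}$-design, and the family in \cite{CCEK07} consists of antipodal $\{4,2\}$-designs.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: spheres of higher dimension}

For $d=5$ we shall project to $\R^4$ and use Theorem \ref{thm:positive}.
For $d\ge6$ we need a substitute for Lemma \ref{lem:sylvester} (1) in several variables.
The following is a special case of the splitting theorem of Lovitz-Petrov \cite{LP23}.
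We include a proof, based like theirs on an ear decomposition.

\begin{lem}\label{lem:split}
Let $p_1,\ldots,p_n$ be non-zero vectors spanning $\C^k$, and let $c_1,\ldots,c_n\in\C\setminus\{0\}$.
If $\sum_ic_i\,p_i^{\otimes t}=0$ and no non-empty proper subsum vanishes, then $n\ge(k-1)t+2$.
\end{lem}
\begin{proof}
Put $E=\{1,\ldots,n\}$.
Call a family of non-zero vectors indexed by $E$ {\itshape connected} if, for every partition of $E$ into two non-empty parts, the spans of the two subfamilies have non-zero intersection.

Let $(a_i\otimes b_i)_{i\in E}$ be a connected family.
For $S\subset E$, let $W_S$, $A_S$ and $B_S$ be the spans of the $a_i\otimes b_i$, the $a_i$ and the $b_i$ with $i\in S$.
We show that
\begin{equation}\label{eq:ear}
\dim W_S\ge\dim A_S+\dim B_S-1
\end{equation}
holds for $S=E$.
It holds for a singleton, so it is enough to enlarge any non-empty $S\ne E$ for which it holds.
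Choose $K\subset E\setminus S$ minimal with $W_K\cap W_S\ne0$, and take a non-zero element $\tau=\sum_{i\in K}\gamma_i\,a_i\otimes b_i$ of this intersection.
By minimality, the tensors indexed by $K$ are independent, every $\gamma_i$ is non-zero, and $W_K\cap W_S=\C\tau$.
Hence
\[
\dim W_{S\cup K}-\dim W_S=|K|-1.
\]
If $f$ is a linear form vanishing on $A_S$ and $h$ is any linear form, then $\sum_{i\in K}\gamma_if(a_i)h(b_i)=0$.
So the vectors $(f(a_i))_{i\in K}$ and $(h(b_i))_{i\in K}$ range over two subspaces of $\C^K$ that are orthogonal for a non-degenerate bilinear form.
Counting their dimensions gives
\[
(\dim A_{S\cup K}-\dim A_S)+\dim B_K\le|K|.
\]
Finally, $\tau$ lies in both $A_E\otimes B_S$ and $A_E\otimes B_K$.
Thus $B_S\cap B_K\ne0$, and
\[
\dim B_{S\cup K}-\dim B_S\le\dim B_K-1.
\]
The last three displays give \eqref{eq:ear} for $S\cup K$, as required.

For $1\le s\le t$, the family $(p_i^{\otimes s})_{i\in E}$ is connected.
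Indeed, let $U$ and $U'$ be the spans belonging to a partition $E=S\sqcup S'$ into non-empty parts.
The non-zero tensor $\sum_{i\in S}c_ip_i^{\otimes t}=-\sum_{i\in S'}c_ip_i^{\otimes t}$ lies in $(U\cap U')\otimes(\C^k)^{\otimes(t-s)}$, so $U\cap U'\ne0$.
Apply \eqref{eq:ear} with $S=E$, $a_i=p_i^{\otimes(s-1)}$ and $b_i=p_i$, for $s=2,\ldots,t$.
It follows that the $p_i^{\otimes t}$ span a space of dimension at least $(k-1)t+1$.
As they are dependent, $n\ge(k-1)t+2$.
\end{proof}

\begin{thm}\label{thm:higher}
Let $d\ge5$ and let $t\ge4$ be even.
Every positive $t$-relation $(X,w)$ on $\Sph^{d-1}$ satisfies
\[
|X|\ge d+\left(\left\lfloor \frac d2\right\rfloor-1\right)(t-2)+1.
\]
\end{thm}
\begin{proof}
Choose $\Pi$ and $x_0$ as in Lemma \ref{lem:span} (3).

{\itshape The case $d=5$.}
Suppose that $|X|\le t+3$.
For a unit vector $y\in\Pi$, let $y'$ be its image under a fixed quarter turn of $\Pi$, and project $X$ onto $y^\perp\cong\R^4$.
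The set $X\cap\Pi$ has at least two points, and their projections span the single line $\R y'$.
So Lemma \ref{lem:projection} gives a positive $t$-relation in $y^\perp$ with at most $t+2$ points.
By Theorem \ref{thm:positive}, there are only finitely many possibilities for its support, up to congruence.
Therefore
\[
\frac{\langle x_0,y'\rangle^2}{1-\langle x_0,y\rangle^2},
\]
which is the squared cosine of the angle between $y'$ and the projection of $x_0$, takes finitely many values as $y$ runs over the unit circle of $\Pi$.
It is continuous in $y$ because $x_0\notin\Pi$, so it is constant.
But it vanishes for some $y$, and it does not vanish identically because $x_0\notin\Pi^\perp$.
This contradiction proves $|X|\ge t+4$.

{\itshape The case $d=2k\ge6$.}
We have to show $|X|\ge(k-1)t+3$.
Identify $\Pi$ with $\C$ and $\Pi^\perp$ with $\C^{k-1}$ isometrically, and write $x=(x',x'')$ accordingly.
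Both $x_0'$ and $x_0''$ are non-zero.
For $g$ in the rotation group ${\rm SO}(2k-2)$ of $\Pi^\perp$, put $\pi_g(x):=(x',gx'')\in\C^k$.
Since $\pi_g$ is an isometry and holomorphic polynomials are harmonic, we have
\begin{equation}\label{eq:tensor}
\sum_{x\in X}w(x)\,\pi_g(x)^{\otimes t}=0,
\end{equation}
where tensor products are taken over $\C$.

We claim that there is a $g$ such that every $Y\subset X\setminus\Pi$ containing $x_0$ has the following property:
\begin{equation}\label{eq:generic}
\sum_{x\in Y}w(x)\,(gx'')^{\otimes t}\ne0,\qquad\text{or}\qquad\pi_g(Y)\text{ spans }\C^k\text{ over }\C.
\end{equation}
For a fixed $Y$, the elements $g$ violating \eqref{eq:generic} are the common zeros of finitely many real analytic functions on the connected manifold ${\rm SO}(2k-2)$.
This set is nowhere dense unless it is the whole group.
As there are finitely many $Y$, it suffices to find one suitable $g$ for each $Y$ separately.

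Suppose first that the $x''$ with $x\in Y$ do not span $\Pi^\perp$ over $\R$.
Let $f\in\Pi^\perp$ be a unit vector orthogonal to all of them, and let $e=x_0''/|x_0''|$.
Since $2k-2\ge4$, there is a $g$ for which the first complex coordinate of $gx''$ is $\langle x'',e\rangle+i\langle x'',f\rangle$.
One coordinate of the sum in \eqref{eq:generic} is then $\sum_{x\in Y}w(x)\langle x'',e\rangle^t>0$.

Suppose next that the $x''$ with $x\in Y$ do span $\Pi^\perp$ over $\R$, and that $\pi_g(Y)$ spans $\C^k$ for no $g$.
For each $g$, some non-zero complex linear form vanishes on $\pi_g(Y)$.
It involves the first coordinate, because the $gx''$ span $\C^{k-1}$.
Hence there is a complex linear form $\lambda_g$ on $\C^{k-1}$ with $x'=\lambda_g(gx'')$ for all $x\in Y$.
The real linear map $L=\lambda_g\circ g$ is determined by $L(x'')=x'$ $(x\in Y)$.
So $L$ is independent of $g$, and it is non-zero because $x_0'\ne0$.
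Thus $g(\ker L)=\ker\lambda_g$ is a complex hyperplane for every $g$.
This is impossible: ${\rm SO}(2k-2)$ is transitive on the real subspaces of codimension two, and for $k\ge3$ not all of these are complex.
The claim is proved.

Fix $g$ as in the claim.
The terms of \eqref{eq:tensor} with $x\in\Pi$ are multiples of $(1,0,\ldots,0)^{\otimes t}$, and there are at least two of them.
Combine them into one term, and omit it if it is zero.
We obtain a vanishing sum of at most $|X|-1$ non-zero terms, which we partition into minimal vanishing subsums.
Consider the subsum containing the term of $x_0$, and let $Y$ be the set of points of $X\setminus\Pi$ occurring in it.
Projecting this subsum to $(\C^{k-1})^{\otimes t}$ gives $\sum_{x\in Y}w(x)(gx'')^{\otimes t}=0$.
By \eqref{eq:generic}, $\pi_g(Y)$ spans $\C^k$.
Lemma \ref{lem:split} now yields $|X|-1\ge(k-1)t+2$.

{\itshape The case $d=2k+1\ge7$.}
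Projection onto $x_0^\perp$ gives a positive $t$-relation in $\R^{2k}$ with at most $|X|-1$ points.
By the previous case, $|X|\ge(k-1)t+4$, which is the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As explained in Section 2, some subset $X'\subset X$ supports a positive $t$-relation.
The inequality \eqref{eq:main} for $X'$ follows from Lemma \ref{lem:span} if $t=2$, from Theorem \ref{thm:positive} if $d=4$, and from Theorem \ref{thm:higher} in all other cases, where it is strict.
If $X$ attains equality, then $X=X'$, and Lemma \ref{lem:span} (2) and Theorem \ref{thm:positive} give (i)--(iii).
Conversely, an orthonormal basis is a $\{2\}$-design because harmonic quadratic forms have trace zero, and the sets in (ii) and (iii) are $\{t\}$-designs by Theorem \ref{thm:positive}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: bounds on the harmonic strength}

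We begin with odd indices.
The following statement contains Theorem \ref{thm:odd-intro}.

\begin{thm}\label{thm:odd}
Let $d\ge4$, let $t$ be odd, and let $X\subset\Sph^{d-1}$ be a non-antipodal spherical $\{t\}$-design.
Then $U:=X\setminus(-X)$ has at least $t+2$ points, and if it has exactly $t+2$, it is a regular polygon on a great circle.
Conversely, a regular $(t+2)$-gon on a great circle is a non-antipodal $\{t\}$-design.
\end{thm}
\begin{proof}
Antipodal pairs cancel in odd degree, so $U$ with the weight $1$ is a $t$-relation.
Choose a four-dimensional subspace $V$ such that every independent set of at most three points of $U$ projects to an independent set in $V$; a generic $V$ has this property.
By Lemma \ref{lem:projection} (2) and Theorem \ref{thm:bound}, we get $|U|\ge t+2$.

Suppose that $N:=|U|=t+2$.
Cases (b) and (c) of Theorem \ref{thm:classification} have an even number of points, so the projection of $U$ lies in a plane.
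By the choice of $V$, so does $U$.
Identify this plane with $\C$, and apply \eqref{eq:circle} in a four-dimensional subspace containing it.
The power sums $\sum_{a\in U}a^j$ vanish for $j=1,3,\ldots,t$.
By Newton's identities and induction, the elementary symmetric functions $s_j$ of the points of $U$ vanish for the same $j$.
Since the points have modulus one, $s_{N-j}=s_N\overline{s_j}$, and so $s_2,s_4,\ldots,s_{N-1}$ vanish as well.
Hence $U$ is the set of roots of $z^N-s_N$, a regular $N$-gon.

The converse follows from \eqref{eq:circle}, because the restriction to the circle of a form of degree $t$ on $\R^d$ is a combination of the $a^{t-2k}$, and no exponent $t-2k$ is divisible by $t+2$.
\end{proof}

For $d\ge3$, a finite subset of $\Sph^{d-1}$ has only finitely many even indices \cite{BDK01}.
Explicit cutoffs were given by Misawa-Nishimura \cite{MN26} and, for positive weights that may depend on the index, by Hirao-Nozaki-Tasaka-Wakatsuki \cite{HNTW26}.
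Both depend on the least angle between the lines spanned by the set.
For $d\ge4$ we obtain a cutoff in which only $d$ and the number of lines appear.

\begin{cor}\label{cor:cutoff}
Let $d\ge4$, and let $X\subset\Sph^{d-1}$ be a non-empty finite set spanning $n$ lines.
If $t$ is even and \eqref{eq:relation} holds for some positive weight on $X$, then
\[
t\le2+\frac{n-d}{\lfloor d/2\rfloor-1}.
\]
\end{cor}
\begin{proof}
The set $X$ gives a positive $t$-relation with $n$ points.
Apply Lemma \ref{lem:span} (1) and Theorems \ref{thm:positive} and \ref{thm:higher}.
\end{proof}

Finally, let $(D_4)_{2m}$ be the set of vectors of squared length $2m$ in the lattice generated by $\mathbf{D}_4$.
By Jacobi's four-square theorem it has $24\sigma'(m)$ points, where $\sigma'(m)$ is the sum of the odd divisors of $m$.

\begin{cor}\label{cor:shell}
Every even $t$ in the harmonic strength of $\frac1{\sqrt{2m}}(D_4)_{2m}$ satisfies $t\le12\sigma'(m)-2$.
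The value $12\sigma'(m)-2$ belongs to the harmonic strength if and only if $m=2^r$ for some $r\ge0$.
\end{cor}
\begin{proof}
The inequality is Corollary \ref{cor:cutoff} with $d=4$ and $n=12\sigma'(m)$.
The normalized shell is a $\{10,4,2\}$-design \cite[Section 4]{HNT23}.
If $m=2^r$, then $\sigma'(m)=1$, and the value $10$ does occur.
Conversely, suppose that $12\sigma'(m)-2$ occurs.
A binary dihedral group is not a $\{4\}$-design, as we saw in the proof of Corollary \ref{cor:exceptional}.
By Theorem \ref{thm:positive}, the normalized shell is therefore congruent to $2T$, $2O$ or $2I$, and $\sigma'(m)\in\{1,2,5\}$.
The divisor sum of an odd integer greater than $1$ is either $4$ or at least $6$.
Hence $m$ has no odd divisor other than $1$.
\end{proof}

\begin{rem}
The inequality $|X|\ge t+2$ does not extend to $\Sph^2$: a half set of the regular icosahedron is a $\{14\}$-design with six points (see \cite{BOT15,BDK01}).
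We also note that Corollary \ref{cor:shell} concerns large indices only.
It does not decide the Lehmer-type question of \cite{HNT23}, whether a shell of $D_4$ can have the index $6$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
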